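# Interaction Space is Parallel Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative type systems give exact measures of the time and space used by the interaction abstract machine, the token machine of the geometry of interaction. This paper identifies the complexity classes that these measures define. Interaction space is *parallel time*, up to a logarithmic factor. Alternating time $S$ can be simulated by a pure $\lambda$-term in interaction space $O(S)$, and interaction space $S$ can be simulated in alternating time $O(S\log S)$. The second result holds for the whole bang calculus, and so for both call-by-name and call-by-value. Hence no encoding of Turing machines makes interaction space a reasonable cost model, unless deterministic space can be simulated in nearly linear alternating time. Some complexity assumption is necessary for this conclusion. In contrast, interaction *time* is unconditionally a reasonable cost model.

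## 1 Introduction

A functional program can be evaluated in several ways, and each of them comes with its own notion of cost. **Call-by-name (CBN)** and **call-by-value (CBV)** can be compared inside the **bang calculus** [10, 18], a version of call-by-push-value derived from linear logic. To compare them with other models of computation, the costs must also be **reasonable** [27]: they must agree with those of Turing machines, up to a polynomial for time and up to a constant factor for space.

**Quantitative Types.** Non-idempotent intersection types turn evaluation costs into static information [11], and *tight* systems make this information exact [5]. Kesner and Viso [21] showed that the tight systems for CBN and CBV can be encoded in a single system for the bang calculus. They proposed the geometry of interaction and bounded computation as further directions. This paper addresses a question that connects the two.

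**Interaction.** The **interaction abstract machine (IAM)** [1, 16, 23] implements Girard's geometry of interaction [20]. It moves a token over a fixed term and recomputes intermediate results instead of storing them. Accattoli, Dal Lago and Vanoni gave intersection type systems that measure its time [2] and its space [3] exactly.

Token machines have been used to capture logarithmic space in specialised calculi [15, 24, 26]. This led to the conjecture that the space of the IAM is reasonable for the ordinary $\lambda$-calculus; see [3, 4] for its history. The usual encoding of Turing machines cannot prove the conjecture [3], and the IAM is also inefficient in time on that encoding [2, 4]. These results leave open what other encodings can achieve.

**Contributions.** We write $\mathsf{ISPACE}_{\mathtt n}(S)$ and $\mathsf{ISPACE}_{!}(S)$ for the languages decided in interaction space $O(S)$ by $\lambda$-terms and by bang terms respectively (Sec. 2). Alternating time, $\mathsf{ATIME}$, is the standard machine model of parallel time. Our main result is that, for every constructible $S(n)\ge\log n$,
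$$\mathsf{ATIME}(S)\ \subseteq\ \mathsf{ISPACE}_{\mathtt n}(S)\ \subseteq\ \mathsf{ISPACE}_{!}(S)\ \subseteq\ \mathsf{ATIME}(S\log S).$$

The conjecture would thus imply $\mathsf{DSPACE}(S)\subseteq\mathsf{ATIME}(S\log S)$, whereas the classical bound is $S^2$ [9, 14]. Conversely, refuting it unconditionally would separate $\mathsf{DSPACE}(S)$ from $\mathsf{ATIME}(S)$. We also prove that polynomial interaction time is exactly $\mathsf P$ and that polynomial interaction space is exactly $\mathsf{PSPACE}$.

The key step is to show that an IAM run is a *reversible pebbling* of the tree of its calls, and that the weight of the token is exactly the number of pebbles minus one (Sec. 3). Sec. 4 turns this pebbling into a short two-player game. Sec. 5 gives the converse simulation and the bound on time. Sec. 6 draws the consequences for cost models.

**Related Work.** The closest works are [2, 3], discussed above. Catozi, Dal Lago and Vanoni [12] obtain polynomial time overhead by modifying the machine to bound its backtracking depth; here the machine is unchanged. Reasonable space measures that are not based on interaction appear in [4, 7]. Alternating machines were encoded in a typed $\lambda$-calculus with conditionals in [19].

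The symmetry between forward runs and backtracking, used in Sec. 3, goes back to Asperti and Laneve [6] and to Danos and Regnier [16]. Reversible pebbling is due to Bennett [8]. The game of Sec. 4 is a variant of Dymond and Tompa's [17], and our use of it is inspired by Chan's theorem [13] that these two games have the same cost on every directed acyclic graph. That theorem does not give our bound, because our graph depends on the input and an arbitrary vertex takes $\Theta(S)$ bits to name. We give a direct argument in which each move takes $O(\log S)$ bits.

## 2 Interaction in the Bang Calculus

We consider the terms
$$t,u ::= x\mid t\,u\mid\lambda x.t\mid\ !t\mid\mathrm{der}\,t .$$
An explicit substitution $t[x\backslash u]$ is read as $(\lambda x.t)\,u$. The **CBN translation** of $\lambda$-terms is
$$x^{\mathtt n}=x,\qquad(\lambda x.t)^{\mathtt n}=\lambda x.t^{\mathtt n},\qquad(t\,u)^{\mathtt n}=t^{\mathtt n}\ !u^{\mathtt n}.$$
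The CBV translation of [10, 21] maps $\lambda$-terms into the same grammar.

Fix a closed term $t$. **Positions** are binary words: $p1$ is the argument of an application at $p$, and $p0$ is the function part or the only child. The **symbol** at a position is $@$, $\lambda$, $!$, $\mathrm{der}$ or $\mathrm{var}_d$. The last denotes a variable whose binder is $d\ge1$ edges above it.

**The Machine.** A **signature** $l$ is a pair $(\rho,L)$ of a binary word and a log. A **log** $L$ is a list of signatures. A **tape** $T$ is a list of signatures and **marks** $\bullet,\circ$. A **state** consists of a direction, a position, a log and a tape; the last two form the **token**. The initial state is $(\downarrow,\epsilon,\epsilon,\epsilon)$, and the rules are:
$$
\begin{array}{llcll}
(\mathtt{app})&(\downarrow,p,L,T)&\to&(\downarrow,p0,L,\bullet T)&@\text{ at }p\\
(\mathtt{abs})&(\downarrow,p,L,\bullet T)&\to&(\downarrow,p0,L,T)&\lambda\text{ at }p\\
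(\mathtt{der})&(\downarrow,p,L,T)&\to&(\downarrow,p0,L,(\epsilon,\epsilon)T)&\mathrm{der}\text{ at }p\\
(\mathtt{box})&(\downarrow,p,L,l\,T)&\to&(\downarrow,p0,l\,L,T)&!\text{ at }p\\
(\mathtt{var})&(\downarrow,p\rho,L'L,T)&\to&(\uparrow,p,L,\circ(\rho,L')T)&\text{variable at }p\rho\text{ bound at }p\\
(\mathtt{arg})&(\uparrow,p0,L,\circ T)&\to&(\downarrow,p1,L,T)&@\text{ at }p
\end{array}
$$
In $(\mathtt{var})$, the log $L'$ has one entry for each $!$ between the binder and the variable. Every transition $c\to c'$ also has a **mirror image** $c'^{\perp}\to c^{\perp}$, where $\perp$ flips the direction.

By inspection of these twelve rules, the machine is deterministic. On CBN translations it is the $\lambda$IAM of [1–3], except that entering or leaving an argument takes two transitions and the mark $\circ$ is explicit.

**Measures.** The **weight** $\omega$ is zero on marks and additive on lists, with
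$$\omega(\rho,L)=|\rho|+\omega(L),\qquad \omega(\cdot,p,L,T)=|p|+\omega(L)+\omega(T).$$
The **size** of a state is its weight plus its number of marks and signatures, nested ones included. Up to a constant factor, this is the length of the state written as a word. We write $\mathrm{space}(t)$ for the largest size of a state in the run on $t$, and $\mathrm{time}(t)$ for the number of transitions.

**Programs.** Data are trees over four constructors $c_1,\dots,c_4$: a constant $\mathsf{nil}$, unary $\mathsf 0$ and $\mathsf 1$, and binary $\mathsf{node}$. They are Scott-encoded:
$$\ulcorner c_j(e_1,\dots,e_h)\urcorner=\lambda z_1z_2z_3z_4.\,z_j\,\ulcorner e_1\urcorner\cdots\ulcorner e_h\urcorner .$$
Visiting a position under $h$ boxes requires a log of length $h$, so sublinear space needs shallow inputs. We therefore represent a binary word $w$ by a balanced tree. The empty word is $\mathsf{nil}$, a single letter $a$ is $a(\mathsf{nil})$, and a longer word is the $\mathsf{node}$ of its even-indexed and odd-indexed subsequences.

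A **program** is a closed term $Q$. On input $w$ the machine runs on
$$Q_w=Q\ \,!\ulcorner w\urcorner^{\mathtt n}\ \,!\mathtt I\ \,!\mathtt I,\qquad\text{where }\mathtt I=\lambda z.z .$$
The program **decides** $A$ if this run halts at the first copy of $\mathtt I$ when $w\in A$, and at the second otherwise. The class $\mathsf{ISPACE}_!(S)$ consists of the languages decided with $\mathrm{space}(Q_w)=O(S(|w|))$. The class $\mathsf{ISPACE}_{\mathtt n}(S)$ allows only CBN translations as programs. The classes $\mathsf{ITIME}$ are defined likewise.

In $Q_w$, positions have length $O(\log|w|)$ and variables are at bounded distance from their binders. For $S\ge\log n$, the classes are therefore unchanged if one counts only marks and signatures, which is what the tree types of [3] count.

Alternating Turing machines access their input through an index tape. The class $\mathsf{ATIME}(S)$ requires every branch to halt in $O(S(n))$ steps. A bound $S(n)\ge\log n$ is **constructible** if it can be computed in unary, from $n$ in binary, in time $O(S(n))$. For such bounds [14, 25],
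$$\mathsf{ATIME}(S)\subseteq\mathsf{DSPACE}(S)\subseteq\mathsf{ATIME}(S^2).\tag{1}$$
The class $\mathsf{ATIME}(\log n)$ is uniform $\mathsf{NC}^1$.

## 3 Calls and Pebbles

We first describe evaluation without backtracking. We then recover the machine from this description, together with its exact costs.

**The Call Run.** The **call run** of $t$ is a sequence of **instants** $0,1,2,\dots$. Each instant $\tau$ has a position $p_\tau$, with $p_0=\epsilon$, and carries the symbol at that position. It is an **opener** if its symbol is $@$, $\mathrm{der}$ or a variable, and a **closer** otherwise. The symbol $\lambda$ **matches** $@$, and $!$ matches $\mathrm{der}$ and variables.

The run maintains a stack of **pending** openers, initially empty. Each $\tau>0$ also has a **lexical parent** $\mathrm{lex}(\tau)<\tau$, whose position is the parent of $p_\tau$. There are three cases.

- If $\tau$ is $@$ or $\mathrm{der}$, push $\tau$, and set $\mathrm{lex}(\tau+1)=\tau$ and $p_{\tau+1}=p_\tau0$.
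- If $\tau$ is a closer matching the top $\sigma$ of the stack, we say that $\tau$ **closes** $\sigma$. Pop $\sigma$, and set $\mathrm{lex}(\tau+1)=\tau$ and $p_{\tau+1}=p_\tau0$. A closer that closes nothing ends the run.
- If $\tau$ is $\mathrm{var}_d$, then $b_\tau:=\mathrm{lex}^d(\tau)$ is a $\lambda$-instant, and it has closed an $@$-instant $a_\tau$. Push $\tau$, and set $\mathrm{lex}(\tau+1)=a_\tau$ and $p_{\tau+1}=p_{a_\tau}1$.

We write $a,b$ for $a_\tau,b_\tau$ when $\tau$ is clear. Notice that $a<b<\tau$ and $\mathrm{lex}^{d-1}(\tau)=b+1$.

The instants form a binary **call tree** with root $0$. If $\tau$ is an opener, then $\tau+1$ is its left child. If $\tau$ closes $\sigma$, then $\tau+1$ is the right child of $\sigma$. The **address** of an instant is its path in this tree, and every instant counts among its own ancestors. Since the run is well bracketed, we have the following facts.

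- **(T1)** The instants are enumerated in preorder. Thus subtrees are intervals, and time order is the lexicographic order of addresses.
- **(T2)** The openers pending when $\tau$ is reached are the ancestors having $\tau$ in their left subtree.
- **(T3)** If $b$ closes $a$, the left subtree of $a$ is $(a,b]$. If $a$ has address $\alpha$, then $b$ has an address of the form $\alpha01^j$.

**Threads.** The **thread** $W_\tau\subseteq[0,\tau]$ is the part of the past that the machine remembers at instant $\tau$. Let $W_0=\{0\}$ and
$$
W_{\tau+1}=\begin{cases}W_\tau\cup\{\tau+1\}&\text{if $\tau$ is not a variable,}\\ W_{a}\cup N_\tau\cup\{\tau+1\}&\text{otherwise, where }N_\tau:=W_\tau\cap(b,\tau].\end{cases}
$$
We put $\mathrm{Pre}(\tau)=W_\tau\setminus\{\tau\}$.

**Lemma 1 (Scoping).** *If $\sigma=\mathrm{lex}^i(\tau)$, then $W_\tau\cap[0,\sigma]=W_\sigma$. In particular, if $\tau$ is a variable, $W_\tau$ is the disjoint union of $W_b$ and $N_\tau$.*

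*Proof.* For $i=1$ this is immediate from the definition, using $a<b$. The general case follows by iteration. ∎

We now define a sequence $\Pi_\tau$ of sets of instants, called **configurations**, leading from $W_\tau$ to $W_{\tau+1}$. If $\tau$ is not a variable, it consists of just these two sets. If $\tau$ is a variable, it is obtained as follows.

1. Concatenate $\Pi_a,\dots,\Pi_{b-1}$, identifying shared endpoints. This leads from $W_a$ to $W_b$.
2. Reverse this sequence and add $N_\tau$ to every member. This leads from $W_\tau$ to $W_a\cup N_\tau$.
3. Append $W_{\tau+1}$.

By induction, the members of $\Pi_\tau$ are contained in $[0,\tau+1]$. The sets in step 1 are thus contained in $[0,b]$ and disjoint from $N_\tau$.

If the call run has a last instant $\tau^*$, the **pebbling** of $t$ starts with $\emptyset,W_0$ and continues through $\Pi_0,\dots,\Pi_{\tau^*-1}$. We write $\mathrm{peb}(t)$ for the largest cardinality of its configurations.

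**Lemma 2 (Reversible Pebbling).**

1. *Consecutive configurations differ in exactly one instant $v$, and both meet $[0,v)$ exactly in $\mathrm{Pre}(v)$.*
2. *Every configuration is closed under ancestors.*

*Proof.* Both statements hold for $\emptyset,W_0$. We prove them for $\Pi_\tau$ by induction on $\tau$. Notice that every member of $\Pi_\tau$ contains $\tau$, and that the parent of $\tau+1$ is an ancestor of $\tau$. The case where $\tau$ is not a variable follows at once.

Let $\tau$ be a variable. Property 1 is preserved by reversal. It is also preserved by adding $N_\tau$, whose elements are later than all instants in the reversed sequence. The last move adds $\tau+1$ to $\mathrm{Pre}(\tau+1)$.

For property 2, consider $C\cup N_\tau$, with $C$ in $\Pi_\sigma$ and $a\le\sigma<b$. By the induction hypothesis, $C$ is closed under ancestors. It contains $\sigma$, and hence all ancestors of $a$ by (T3). Let $u$ be an ancestor of some $v\in N_\tau$.

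- If $u>b$, then $u\in N_\tau$, because $W_\tau$ is closed under ancestors.
- If $u\le b$, then $u\le a$, because $(a,b]$ is a subtree not containing $v$. As $u\le a<v$, fact (T1) makes $u$ an ancestor of $a$. Thus $u\in C$.

Adding $\tau+1$ in the last move preserves closure. ∎

**Exact Measures.** Let $\mu(\tau)$ be the largest cardinality of a member of $\Pi_\tau$. We also define a length $\ell(\tau)$. If $\tau$ is not a variable, then $\mu(\tau)=|W_{\tau+1}|$ and $\ell(\tau):=1$. If $\tau$ is a variable, then
$$\mu(\tau)=|N_\tau|+\max_{a\le\sigma<b}\mu(\sigma),\qquad\qquad \ell(\tau):=2+\sum_{a<\sigma<b}\ell(\sigma).\tag{2}$$
The first equation covers the last member of $\Pi_\tau$, since $|W_{\tau+1}|=|N_\tau|+\mu(a)$.

**Theorem 3 (Exact Correspondence).** *The machine halts on $t$ if and only if the call run has a last instant $\tau^*$. In that case:*

1. *it halts at position $p_{\tau^*}$, and $\mathrm{time}(t)=\sum_{\tau<\tau^*}\ell(\tau)$;*
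2. *the largest weight of a state is exactly $\mathrm{peb}(t)-1$;*
3. *if $t$ contains no $\mathrm{der}$, then $\mathrm{space}(t)\le4\,\mathrm{peb}(t)$.*

*Proof.* We define a log $L_\tau$ for each instant and a tape entry $\eta_\tau$ for each opener. Let $L_0=\epsilon$. If $\tau$ is a $!$ closing $\sigma$, let $L_{\tau+1}=\eta_\sigma L_\tau$. Otherwise let $L_{\tau+1}=L_{\mathrm{lex}(\tau+1)}$.

The entry of an $@$ is $\bullet$, and that of a $\mathrm{der}$ is $(\epsilon,\epsilon)$. For a variable $\tau$ we have $p_\tau=p_b\rho$ and $L_\tau=L'L_b$, where $L'$ has one entry per $!$ along $\rho$. We set $\eta_\tau=(\rho,L')$. Finally, let $T_\tau$ list the entries of the openers pending at $\tau$, and put
$$c_\tau=(\downarrow,p_\tau,L_\tau,T_\tau).$$

We show by induction that the machine goes from $c_\tau$ to $c_{\tau+1}$ by a run $R_\tau$ with the following properties.

- It has length $\ell(\tau)$.
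- It never inspects the tape entries of the openers pending at both $\tau$ and $\tau+1$.
- Its largest weight is $\mu(\tau)-1$, and $\omega(c_{\tau+1})=|W_{\tau+1}|-1$.
- In each of its states, the number of marks $\bullet$ is at most the weight.

Initially $\omega(c_0)=0=|W_0|-1$. If $\tau$ is not a variable, $R_\tau$ is one of the first four rules. It increases the weight by one and adds at most one $\bullet$, as required.

Let $\tau$ be a variable. The possibly empty run $R_{a+1}\cdots R_{b-1}$ leads from $c_{a+1}$ to $c_b$ without inspecting the tape suffix $T_{a+1}=T_b$. Its largest weight is $\max_{a\le\sigma<b}\mu(\sigma)-1$. Replace that suffix by $\circ\,\eta_\tau T_\tau$ and take the mirror image. This gives the middle part of
$$c_\tau\xrightarrow{\ \mathtt{var}\ }(\uparrow,p_b,L_b,\circ\,\eta_\tau T_\tau)\ \to^*\ (\uparrow,p_a0,L_a,\circ\,\eta_\tau T_\tau)\xrightarrow{\ \mathtt{arg}\ }c_{\tau+1},$$
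which we take as $R_\tau$. It has length $\ell(\tau)$ and does not inspect $T_\tau$.

By Lemma 1, replacing the suffix increases every weight by
$$\omega(\eta_\tau)+\omega(T_\tau)-\omega(T_b)=\omega(c_\tau)-\omega(c_b)=|N_\tau|.$$
Rules $(\mathtt{var})$ and $(\mathtt{arg})$ preserve weights. So the largest weight is $\mu(\tau)-1$, and
$$\omega(c_{\tau+1})=\omega(c_{a+1})+|N_\tau|=|W_{\tau+1}|-1.$$
The replacement adds at most $|N_\tau|$ marks $\bullet$. Indeed, an opener pending at $\tau$ either was pending at $b$, or belongs to $N_\tau$ by (T2) and Lemma 2. This completes the induction.

If the call run is infinite, so is the run of the machine. Otherwise $c_{\tau^*}$ is at a closer, its tape contains no $\circ$, and the tape does not start with a matching entry. No rule applies, which proves 1 and 2.

For 3, every signature has a nonempty path when there is no $\mathrm{der}$. Moreover, every $\circ$ is followed by its own signature. Hence the numbers of signatures, of marks $\circ$ and of marks $\bullet$ are each at most the weight. ∎

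**Example 4.** The call run of $(\lambda x.x)\ !(\lambda y.y)\ !(\lambda z.z)$ is:

| instant | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| constructor | $@$ | $@$ | $\lambda x$ | $x$ | $!$ | $\lambda y$ | $y$ | $!$ | $\lambda z$ |
| address | $\epsilon$ | 0 | 00 | 01 | 010 | 011 | 1 | 10 | 11 |

Here $a_6=0$, $b_6=5$ and $N_6=\{6\}$. Writing sets as strings of digits, $\Pi_6$ is
$$013456,\quad 01346,\quad 0136,\quad 01236,\quad 0126,\quad 016,\quad 06,\quad 067.$$
The forgotten instant $2$ is restored before $3$ is removed. This is the backtracking of the machine.

## 4 From Interaction to Alternation

The outcome of the machine will be decided by a game in which a Prover makes claims about the call tree. We first show that such claims can be checked locally.

**Local Derivations.** A **claim** is a pair $(\alpha,\kappa)$ of an address and a symbol. It is **true** if some instant has address $\alpha$ and symbol $\kappa$. We regard a set $K$ of claims with distinct addresses as a partial function. It derives **links** $\alpha\Rightarrow(\beta,i)$, with $i\in\{0,1\}$, by three rules.

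- **(L1)** If $K(\alpha)$ is $@$ or $\mathrm{der}$, then $\alpha0\Rightarrow(\alpha,0)$.
- **(L2)** If $K(\alpha01^j)$ is a closer matching $K(\alpha)$, then $\alpha1\Rightarrow(\alpha01^j,0)$.
- **(L3)** If $K(\alpha)=\mathrm{var}_d$ and $d-1$ successive links lead from $\alpha$ to $\beta1$, then $\alpha0\Rightarrow(\beta,1)$.

Every link leads to a lexicographically earlier address. We say that $K$ **locates** $\alpha$ at $p$ if successive links lead from $\alpha$ to $\epsilon$ and their bits, read backwards, spell $p$.

**Lemma 5 (Locality).**

1. *If all claims in $K$ are true and $K$ locates $\alpha$ at $p$, then $\alpha$ is the address of an instant with position $p$.*
2. *The true claims about $\mathrm{Pre}(\tau)$ locate the address of $\tau$ at $p_\tau$, using only links between members of $W_\tau$.*

*Proof.* For 1, we show by induction on derivations that $\alpha\Rightarrow(\beta,i)$ has its intended meaning: the instant at $\alpha$ exists, its lexical parent is at $\beta$, and its position ends in $i$. Rule (L1) is immediate. In (L2), the instant at $\alpha$ is on top of the stack by (T2), so it is closed. In (L3), the address $\beta1$ is that of $b+1$, which is the right child of $a$.

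For 2, we prove the following by induction on $\tau>0$. If $X$ is closed under ancestors and contains $W_\tau\cap[\mathrm{lex}(\tau),\tau)$, then the true claims about $X$ derive the link from $\tau$ to $\mathrm{lex}(\tau)$, using only links within $X\cup\{\tau\}$.

If $\tau-1$ is not a variable, it belongs to $X$, and so does the opener that it closes, if any. Then (L1) or (L2) applies. Otherwise $v=\tau-1$ is some $\mathrm{var}_d$, and $v\in N_v\subseteq X$. For $\sigma=\mathrm{lex}^i(v)$ with $i<d-1$ we have $\mathrm{lex}(\sigma)>b_v$. Lemma 1 then gives
$$W_\sigma\cap[\mathrm{lex}(\sigma),\sigma)\subseteq N_v .$$
So the induction hypothesis provides the $d-1$ links required by (L3).

Finally take $X=\mathrm{Pre}(\tau)$. By Lemmas 1 and 2, it satisfies the hypothesis for every nonzero instant $\mathrm{lex}^i(\tau)$. ∎

**The Game.** Fix a position $q$ and a bound $s$. The **goal** is the statement that the machine halts at $q$. It is considered later than every address. The game maintains a set $K$ of claims, initially empty, and a **challenge**, initially the goal. At each turn Prover has two options.

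- If $|K|<s$, she may add a claim at a new address, which must be $\epsilon$ or a child of a claimed address. If the new claim is earlier than the challenge, Refuter may make it the challenge.
- She may stop.

When she stops, let $K'$ be the set of claims strictly earlier than the challenge. If the challenge is $(\alpha,\kappa)$, she wins when $K'$ locates $\alpha$ at a position of $t$ with symbol $\kappa$. If it is the goal, she wins when $K'$ locates at $q$ a claimed closer that closes nothing. This means that its address is $1^j$, or is $\beta01^j$ with $K'(\beta)$ not matched by it.

**Lemma 6 (Soundness).** *If Prover has a winning strategy, the machine halts at $q$.*

*Proof.* Suppose that the goal is false. Refuter moves the challenge exactly when the new claim is false and earlier than the challenge. Then the challenge is always false, and all earlier claims are true. By Lemma 5(1) and Theorem 3, Prover loses when she stops. ∎

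**Lemma 7 (Completeness).** *If the machine halts at $q$ and $\mathrm{peb}(t)\le s$, Prover has a winning strategy.*

*Proof.* Prover makes only true claims, which we identify with instants. We treat the goal as an extra instant $\tau^*+1$, with $\mathrm{Pre}(\tau^*+1)=W_{\tau^*}$.

Let $v$ be the current challenge. Prover maintains an interval $I$ of consecutive configurations of the pebbling, with one endpoint designated as its **anchor**. The invariants are:

- **(a)** every claimed instant belongs to every configuration of $I$;
- **(b)** the anchor meets $[0,v)$ exactly in $\mathrm{Pre}(v)$;
- **(c)** every unclaimed member of $\mathrm{Pre}(v)$ is missing from some configuration of $I$.

Initially $I$ is the whole pebbling, anchored at its end. Invariant (c) holds because the pebbling starts with $\emptyset$.

If all of $\mathrm{Pre}(v)$ is claimed, Prover stops and wins by Lemma 5(2). Otherwise, for each unclaimed $y\in\mathrm{Pre}(v)$, let $I_y$ be the longest subinterval of $I$ that contains the anchor and on which $y$ is always present. By (c), $I_y\ne I$. Hence the move just beyond the far end of $I_y$ adds or removes $y$. A move changes only one instant, so the intervals $I_y$ are distinct. They are also nested.

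Prover claims the $y$ with the largest $I_y$. By this choice and (b):

> $(*)$ Every instant earlier than $v$ that is present throughout $I_y$ is either $y$ or already claimed.

By Lemma 2(2), the parent of $y$, if any, is present throughout $I_y$. It is therefore claimed, and the move is legal. Prover replaces $I$ by $I_y$, which preserves (a). There are two cases.

- If Refuter keeps the challenge $v$, she keeps the anchor. Then (b) is unchanged and (c) follows from $(*)$.
- If Refuter challenges $y$, she moves the anchor to the far end of $I_y$. This configuration is adjacent to a move on $y$, so Lemma 2(1) gives (b). All members of $\mathrm{Pre}(y)$ are earlier than $v$, so $(*)$ gives (c).

By (a), all claims lie in one configuration. Thus Prover never needs more than $\mathrm{peb}(t)$ claims, and she eventually stops and wins. ∎

**Theorem 8 (Parallel Evaluation).** *There is an alternating machine, with an oracle testing the symbol at a position of a closed bang term $t$, that behaves as follows. Given $s\ge2$ in unary and a position $q$ with $|q|\le s$:*

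1. *it runs in time $O(s\log s)$ and makes at most one oracle query on each branch, about a position of length at most $s$;*
2. *it accepts only if the IAM halts at $q$;*
3. *it accepts whenever the IAM halts at $q$ and all states of its run have weight less than $s$.*

*Proof.* The machine plays the game, using existential steps for Prover and universal steps for Refuter. A claim is written as the index of its parent claim, one bit, and a symbol. The strategy of Lemma 7 needs only symbols $\mathrm{var}_d$ with $d\le s$, since $|p_\tau|\le\omega(c_\tau)$. A turn therefore appends $O(\log s)$ bits to a transcript. Legality is checked at the end: an illegal claim loses, and an illegal challenge is ignored.

On stopping, Prover also writes the position to be located and a table of links. The table has at most one link per claimed address, given by claim indices. By Lemma 5(2), this suffices for her strategy. The whole transcript has length $M=O(s\log s)$.

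It remains to check legality, to find the final challenge, and to check the winning condition. Each link must lead to an earlier address and follow by (L1)–(L3) from $K'$ and the table. These justifications cannot be circular, because (L3) uses only links out of earlier addresses.

Apart from one oracle query, these checks only follow and compare indices. They take deterministic space $O(\log M)$. By (1), they take alternating time $O(\log^2M)$ with indexed access to the transcript. Each access can be guessed and verified in a separate universal branch, in time $O(M)$.

Lemmas 6 and 7, with Theorem 3(2), give the remaining statements. ∎

The theorem holds for all closed bang terms, and so for the CBN and CBV translations of all closed $\lambda$-terms.

## 5 From Alternation to Interaction

We now encode alternating machines so that the token essentially remembers a single branch of the computation.

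**Tree Machines.** A **tree machine** has registers $x_1,\dots,x_k$ holding data trees. It is given by one **body** $B$:
$$
\begin{array}{rcl}
e&::=&x\mid\mathit{in}\mid c_j(e,\dots,e)\\
B&::=&\mathsf{accept}\mid\mathsf{reject}\mid\mathsf{goto}(e_1,\dots,e_k)\mid B\wedge B\mid B\vee B\mid\mathsf{case}\ x\ \mathsf{of}\ (c_j(\vec y_j)\Rightarrow B_j)_{j\le4}
\end{array}
$$
Here $x$ ranges over registers and pattern variables in scope, and $\mathit{in}$ denotes the input tree. The registers initially hold $\mathsf{nil}$. A $\mathsf{goto}$ reloads them and restarts the body, and each execution of the body is a **round**. We impose two conditions on every path from the root of the body to a leaf.

- **(A1)** Every register and every pattern variable is used at most once.
- **(A2)** At most one variable of each pattern is used.

**Lemma 9.** *Every language in $\mathsf{ATIME}(S)$, with $S\ge\log n$, is decided by a tree machine with $O(S(n))$ rounds on each branch. Every language in $\mathsf P$ is decided by a tree machine without $\wedge,\vee$ in polynomially many rounds.*

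*Proof.* Store the control state as a bounded list of bits, and each tape as two lists of bits. A transition pops and pushes boundedly many bits, which takes one round. To read the input, load $\mathit{in}$ into a register and descend along the bits of the index, least significant first, keeping one child at each node. This respects (A1) and (A2), and suffices for $\mathsf P$.

In the alternating case, guess the symbol to be read using $\vee$, and verify it in a side branch using $\wedge$. Each branch then contains at most one descent, which takes $O(S(n))$ rounds. ∎

**The Encoding.** Let $\mathtt T=\lambda uv.u$ and $\mathtt F=\lambda uv.v$. Expressions are Scott-encoded, with variables and $\mathit{in}$ left unchanged. Bodies are encoded by
$$
\begin{array}{c}
\ulcorner\mathsf{accept}\urcorner=\mathtt T,\qquad\ulcorner\mathsf{reject}\urcorner=\mathtt F,\qquad\ulcorner\mathsf{goto}(\vec e\,)\urcorner=r\,\ulcorner e_1\urcorner\cdots\ulcorner e_k\urcorner,\\[3pt]
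\ulcorner B\wedge B'\urcorner=\ulcorner B\urcorner\,\ulcorner B'\urcorner\,\mathtt F,\qquad\ulcorner B\vee B'\urcorner=\ulcorner B\urcorner\,\mathtt T\,\ulcorner B'\urcorner,\\[3pt]
\ulcorner\mathsf{case}\ x\ \mathsf{of}\ (c_j(\vec y_j)\Rightarrow B_j)_j\urcorner=x\,(\lambda\vec y_1.\ulcorner B_1\urcorner)\cdots(\lambda\vec y_4.\ulcorner B_4\urcorner).
\end{array}
$$
The machine with body $B$ is encoded by the $\lambda$-term $P$, where
$$
\begin{array}{rcl}
G&=&\lambda r\,x_1\dots x_k.\ulcorner B\urcorner,\\
\zeta&=&\lambda z f.\,f\,\big(z\,z\,(\lambda y.f\,(f\,y))\big),\\
P&=&\lambda\mathit{in}.\ \zeta\,\zeta\,G\,\ulcorner\mathsf{nil}\urcorner\cdots\ulcorner\mathsf{nil}\urcorner .
\end{array}
$$
The term $\zeta\zeta$ is Turing's fixed-point combinator, modified to compose its functional with itself at each unfolding. Thus $m$ rounds need only $O(\log m)$ self-applications.

On a CBN translation, the call run is the run of Krivine's machine [22]. An $@$-instant **pushes** a closure, consisting of its argument and the current environment. A $\lambda$-instant **pops** a closure and binds it. A variable, together with the $!$ that follows it, **enters** a closure. The closure entered at $\tau$ was pushed at $a_\tau$ and popped at $b_\tau$.

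The run on $t=(P\,\ulcorner w\urcorner\,\mathtt I\,\mathtt I)^{\mathtt n}$ evaluates the computation tree from left to right, skipping operands that are not needed. It ends at the correct copy of $\mathtt I$. Besides the input closure, it creates five kinds of closures.

- **Loop** closures are those bound to $z$, $f$, $y$ or $r$. We write $z_j,f_j$ for those bound to $z,f$ at the $j$-th unfolding of $\zeta$, starting from $0$. The other loop closures are **thunks**.
- **Register** closures are the arguments of a $\mathsf{goto}$ and the initial register values.
- **Case** closures are the four alternatives of a $\mathsf{case}$.
- **Field** closures are the arguments supplied by a data constructor.
- **Guard** closures are the two arguments in the encoding of a connective, and the two copies of $\mathtt I$.

By (2), costs depend on what happens between the push and the pop of a closure. Inspection of the encoding gives the following table.

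| Closure | Closures entered between its push and its pop |
|---|---|
| input, $z_0$, $f_0$ | none |
| $z_{j+1}$, $f_{j+1}$ | $z_j,\dots,z_0$, once each |
| thunk | one $f_j$ |
| register | loop closures only |
| case | a chain of register and field closures, possibly followed by the input |
| field | one case closure |

In particular, no guard is entered between the push and the pop of a closure that is not a guard.

When a guard is entered at an instant $\gamma$, we say that $\gamma$ **discards** the interval $(a_\gamma,b_\gamma]$. This interval is the completed evaluation of a Boolean operand. Let $H_\tau$ be the set of instants up to $\tau$ that no $\gamma<\tau$ has discarded. It consists of the instants spent along one branch of the computation, with $O(1)$ instants for each connective on that branch.

In the rest of this section, every branch has at most $m$ rounds. Implicit constants depend only on $B$.

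**Lemma 10 (Linear Branches).** *Along one branch, each register closure, field closure and thunk is entered at most once. Moreover, $|H_\tau|=O(m)$ for every $\tau$.*

*Proof.* We prove the first statement by downward induction on the instant at which the closure is pushed. The closure is bound to a variable with at most one occurrence on the executed path. This holds by (A1) for registers and fields, and by inspection for $r$ and $y$. The occurrence is either executed directly, or reached by entering a sequence of register closures, field closures or thunks that are pushed later. By the induction hypothesis, it is executed at most once.

Each round executes boundedly many cases and creates boundedly many register and field closures. Each case enters one alternative, and enters the input at most once. So only $O(m)$ entries along the branch concern closures other than loop closures.

Let $J$ be the last unfolding of $\zeta$ on the branch. Since $f_j$ iterates $G$ exactly $2^j$ times, reaching unfolding $J$ takes $2^J-1$ rounds. Thus $2^J=O(m)$. The closure $f_j$ is entered once by unfolding $j$, and at most twice for each entry of $f_{j+1}$. All the $f_j$ together are therefore entered $O(2^J)$ times. Each such entry corresponds to one thunk. The $z_j$ are entered $O(J^2)$ times.

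Finally, only $O(1)$ instants separate consecutive entries. ∎

**Lemma 11 (Space).** $\mathrm{space}(t)=O(m)$.

*Proof.* We start with two observations.

*(i) A closure pushed in a discarded interval is never entered afterwards.* When a guard is entered at $\gamma$, its environment and the remaining stack give access only to closures pushed before $a_\gamma$.

*(ii) If $\sigma\in H_\tau$ is a push, or the pop of a closure that is not a guard, then $H_\sigma\subseteq H_\tau$.* Otherwise some $\gamma$ with $\sigma\le\gamma<\tau$ discards an interval with $a_\gamma<\sigma$. Since $\sigma\in H_\tau$, we must have $b_\gamma<\sigma\le\gamma$. But these instants are only the second abstraction or the variable of $\mathtt T$ or $\mathtt F$.

We now show $W_\tau\subseteq H_\tau$ by induction. The only nontrivial step is from a variable $\tau$ to $\tau+1$. The set $N_\tau$ is contained in $H_\tau$ and lies after $b$, so it is contained in $H_{\tau+1}$. By (i), $a\in H_{\tau+1}$. Hence (ii) gives $W_a\subseteq H_a\subseteq H_{\tau+1}$.

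Next, suppose that $\tau$ does not enter a guard. We show by induction that every member of $\Pi_\tau$ is contained in $H_{\tau+1}$. It suffices to consider a variable $\tau$ and a member $C\cup N_\tau$, with $C$ in $\Pi_\sigma$ and $a\le\sigma<b$. No guard is entered between $a$ and $b$, so $C\subseteq H_{\sigma+1}\subseteq H_b$. Since $b\in W_\tau\subseteq H_\tau$, observation (ii) gives $H_b\subseteq H_\tau\subseteq H_{\tau+1}$. Thus $\mu(\tau)=O(m)$ by Lemma 10.

Finally, suppose that $\tau$ enters a guard. Then $|N_\tau|\le2$, so (2) gives
$$\mu(\tau)\le2+\max_{a\le\sigma<b}\mu(\sigma).$$
Any guard entered in $[a,b)$ belongs to a connective strictly deeper in the computation tree, counting the two copies of $\mathtt I$ as outermost. This tree has depth $O(m)$, so again $\mu(\tau)=O(m)$. We conclude by Theorem 3(3). ∎

**Lemma 12 (Time).** *If $B$ contains no $\wedge$ or $\vee$, then $\mathrm{time}(t)=O(m^4)$.*

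*Proof.* There is a single branch, so the call run has $O(m)$ instants by Lemma 10. We bound the cost $\ell$ of each entry using (2) and the table. Entering the input costs $O(1)$.

Let $h_j$ be the larger of the costs of entering $z_j$ and $f_j$. Then $h_0=O(1)$ and
$$h_{j+1}\le O(j+1)+\sum_{i\le j}h_i .$$
Hence $h_j=O(2^j)=O(m)$. It follows that entering a thunk costs $O(m)$, and that entering a register closure costs $O(m^2)$.

The cost of a case entry is the sum of the costs of the entries in its chain, plus $O(1)$ for each of them. The cost of a field entry is $O(1)$ plus the cost of the case entry that popped that field. Each entry of a register, field or input closure belongs to just one chain. By (A2) and Lemma 10, each case entry contributes to at most one field entry.

Unfolding these equations therefore counts no entry twice. There are $O(m)$ entries, each contributing $O(m^2)$, so a case or field entry costs $O(m^3)$.

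The instants before the unique guard entry thus cost $O(m^4)$ in total. That entry replays each of them at most once, and only $O(1)$ instants follow it. We conclude by Theorem 3(1). ∎

## 6 Cost Models

**Theorem 13 (Space).** *For every constructible $S$,*
$$\mathsf{ATIME}(S)\subseteq\mathsf{ISPACE}_{\mathtt n}(S)\subseteq\mathsf{ISPACE}_!(S)\subseteq\mathsf{ATIME}(S\log S)\cap\mathsf{DSPACE}(S).$$

*Proof.* The first inclusion follows from Lemmas 9 and 11, and the second holds by definition.

For the third, we must compute the symbol of $Q_w$ at a position $p$. Outside the input, this is a finite table. Inside the input, $p$ consists of $j$ choices of a child, followed by a bounded suffix. Let these choices spell the number $i$, least significant bit first. The subtree reached represents $w_i\,w_{i+2^j}\,w_{i+2\cdot2^j}\cdots$, and it is a $\mathsf{node}$ exactly when $i+2^j<n$.

Boundedly many input queries therefore determine whether $p$ exists and which symbol it carries. This takes alternating time, and hence deterministic space, $O(|p|+\log n)$.

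Direct simulation of the IAM now gives the inclusion in $\mathsf{DSPACE}(S)$. For the inclusion in $\mathsf{ATIME}(S\log S)$, apply Theorem 8 with $s$ a sufficiently large multiple of $S(n)$ and $q$ the position of the first copy of $\mathtt I$. ∎

**Theorem 14 (Time).** $\mathsf{ITIME}_{\mathtt n}(n^{O(1)})=\mathsf{ITIME}_!(n^{O(1)})=\mathsf P$.

*Proof.* Lemmas 9 and 12 give $\mathsf P\subseteq\mathsf{ITIME}_{\mathtt n}(n^{O(1)})$. Conversely, each IAM transition increases the size of the state by $O(1)$, so a Turing machine simulates the IAM with polynomial overhead. ∎

The same two simulations have polynomial overhead for every time bound at least $n$. Interaction time is thus reasonable, although the IAM is exponentially slower than $\beta$-reduction on some terms [2].

The following consequences of Theorem 13 and (1) hold for both subscripts $\mathtt n$ and $!$.

**Corollary 15.** *Let $S$ be constructible.*

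1. *$\mathsf{DSPACE}(S)\subseteq\mathsf{ISPACE}(S^2)$, and $\mathsf{ISPACE}(n^{O(1)})=\mathsf{PSPACE}$.*
2. *$\mathsf{ISPACE}(S\log^{O(1)}S)=\mathsf{ATIME}(S\log^{O(1)}S)$.*
3. *If $\mathsf{ISPACE}(S)=\mathsf{DSPACE}(S)$, then $\mathsf{DSPACE}(S)\subseteq\mathsf{ATIME}(S\log S)$.*
4. *If $\mathsf{ISPACE}(S)\ne\mathsf{DSPACE}(S)$, then $\mathsf{DSPACE}(S)\ne\mathsf{ATIME}(S)$.*

For $S=\log n$, the reasonable space conjecture would give Boolean formulas of size $n^{O(\log\log n)}$ for every language in $\mathsf L$. Refuting it would separate $\mathsf L$ from uniform $\mathsf{NC}^1$.

Finally, the obstruction does not depend on our representation of inputs or on the way we charge for pointers. The next statement allows any encoding whose running time has a fixed polynomial degree, and charges only one unit per signature.

**Corollary 16 (Arbitrary Encodings).** *Suppose that there is a constant $c\ge1$ with the following property. For every integer $k\ge1$ and every $A\in\mathsf{DSPACE}(n^k)$, one can compute from $w$, in time $O(n^c)$, a closed bang term $t_w$ and a position $q_w$ such that:*

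- *the IAM on $t_w$ halts at $q_w$ if and only if $w\in A$;*
- *every token in this run contains $O(n^k)$ marks and signatures.*

*Then $\mathsf{DSPACE}(n^k)\subseteq\mathsf{ATIME}(n^{k+c}\log n)$ for every $k$.*

*Proof.* The current position and the path in each signature have length at most $|t_w|=O(n^c)$. Thus all weights are $O(n^{k+c})$, and Theorem 8 applies with $s=O(n^{k+c})$.

To answer its oracle query, compute $t_w$ and inspect the given position. The inspection takes logarithmic space. As in the proof of Theorem 8, it therefore takes alternating time $O(s)$. ∎

Both the CBN and the CBV translation increase size only linearly. Changing from one to the other therefore does not avoid the obstruction.

## 7 Conclusion

The two quantities that intersection types measure for the IAM have standard counterparts in complexity theory. The number of transitions is sequential time, up to a polynomial. The size of the token is parallel time, up to a logarithmic factor. The reason for the latter is that the machine can forget an instant only after restoring the whole thread from which it was computed. Proving this once in the bang calculus gives the upper bound for both CBN and CBV.

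Some questions remain. The factor $\log S$ comes from the indices in the transcript of the game, chiefly from naming the parent of each claim. We do not know whether it can be removed; if it can, logarithmic interaction space is exactly uniform $\mathsf{NC}^1$. Our converse simulation uses CBN programs, and we have not given one whose programs also terminate under CBV evaluation. Finally, the upper bound concerns the standard machine with uncompressed tokens. It would be useful to isolate the smallest extension, among those suggested by [15, 24, 26], that captures sequential space on untyped terms.
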